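\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\title{Signed Verlinde algebras and two-bridge knots:\\ a short proof of March\'e's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\sg}{Sign}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\maketitle

\begin{abstract}
March\'e proved that the algebra which computes the signatures of the SO$_3$ TQFT at $q=\exp(i\pi s/r)$ is the algebra of functions on the parabolic representations of the two-bridge knot $K(r,s)$. We give a short proof, which needs neither continuants nor Riley's theorems. Each letter of the word defining the knot group applies the fusion rule once, and semi-simplicity is read off from the squares of the basis vectors.
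\end{abstract}

\section{Introduction}

Fix odd coprime integers $r>s>0$ and put $q=\exp(i\pi s/r)$. The SU$_2$ TQFT at $q$ attaches Hermitian spaces to surfaces. Deroin and March\'e \cite{DM} encoded their signatures in a commutative $\Q$-algebra $V_q$ with basis $e_0,\ldots,e_{r-2}$, the signed Verlinde algebra, whose multiplication table is recalled in Section \ref{verlinde}. The $e_n$ with $n$ even span a subalgebra $V_q^+$, which plays the same role for the SO$_3$ theory.

The same integers define a two-bridge knot $K(r,s)$, whose group $G$ is generated by two meridians $u,v$. Let $P(r,s)$ be the set of conjugacy classes of parabolic representations $\rho:G\to\SL_2(\C)$. As in \cite{Riley,MY}, this means that $\rho$ is non-abelian and that meridians have trace $2$. Its coordinate ring $\Q[P(r,s)]$ is the $\Q$-algebra of functions on $P(r,s)$ generated by the traces $\rho\mapsto\tr\rho(g)$, $g\in G$. Our purpose is to give a simpler proof of the main theorem of \cite{Marche}.

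\begin{theorem}[March\'e]\label{main}
The $\Q$-algebras $\Q[P(r,s)]$ and $V_q^+$ are isomorphic. One isomorphism sends the function $\tr\rho(uv)-2$ to $e_1^2$.
\end{theorem}

We take two facts from the literature, and both serve only to define the two sides: the product of $V_q$ is associative, and $G$ has the presentation \eqref{group} below. The rest is proved in Sections \ref{verlinde} and \ref{knots}.

The linear form $\epsilon:V_q\to\Q$ giving the coordinate along $e_0$ makes $V_q$ a Frobenius algebra. March\'e's second theorem computes it, and in Section \ref{form} we recover this result too, without the Christoffel--Darboux formula used in \cite{Marche}. Here $\epsilon_n=(-1)^{\lfloor ns/r\rfloor}$, and $R$ is the Riley polynomial, defined in Section \ref{knots}.

\begin{theorem}[March\'e]\label{frob}
Let $P_0=1$, $P_1=X$ and $P_n=XP_{n-1}+\epsilon_{n-1}\epsilon_nP_{n-2}$ for $2\le n\le r-1$. Then $P_{r-1}(X)=R(X^2)$, the map $X\mapsto e_1$ identifies $\Q[X]/(P_{r-1})$ with $V_q$, and for all $f\in\Q[X]$,
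$$\epsilon(f(e_1))=\sum_{z\in\C}\Res_z\frac{fP_{r-2}}{P_{r-1}}.$$
\end{theorem}

\subsubsection*{Earlier proofs}

In \cite{Marche}, the characteristic polynomial of $e_1$ is written as a tridiagonal determinant. A block decomposition relates it to $V_q^+$, and the theory of continuants identifies it with $R(X^2)$, an identity which March\'e credits to Jo and Kim \cite{JK}. Its roots are shown to be simple, following Riley \cite[Theorem 3]{Riley}, by comparing it modulo $2$ with a Chebyshev polynomial and listing the roots of the latter in $\overline{\mathbb F}_2$. The link with $P(r,s)$ is quoted from \cite[Theorem 2]{Riley}.

The closest account to ours is that of March\'e and Yoon \cite[Section 2.2]{MY}. They use the symmetric matrices \eqref{sigma}, express the images of the initial segments of the word $w$ in \eqref{group} by continuants, and observe that the image of $w$ is symmetric. They quote Riley's two theorems, and refer to \cite{Marche} for the comparison with $V_q$. We borrow their normal form and the symmetry. Following the first row along $w$ is also the method of Gordon \cite[Section 3]{Gordon}.

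\subsubsection*{What is simpler}

We follow that first row in $V_q$ itself, where its entries are the basis vectors up to sign. This single induction shows that $e_1^2$ generates $V_q^+$ and is a root of $R$. A dimension count then replaces all the determinants and continuants.

We also never look for the roots of $R$. The squares of the basis vectors of $V_q^+$ form a triangular system and squaring is additive modulo $2$, so $V_q^+$ has no nilpotents. The idea of using the prime $2$ is Riley's, but this argument appears to be new. Riley's theorem on simple roots becomes a consequence of the proof.

\section{Signed Verlinde algebras}\label{verlinde}

For $0<n<r$, the real number $[n]=\sin(\pi ns/r)/\sin(\pi s/r)$ is non-zero and has sign $\epsilon_n$. Since $s$ is odd, $\epsilon_{r-n}=\epsilon_n$. Write $[n]!=[1]\cdots[n]$ and $[0]!=1$.

A triple $(i,j,k)$ is admissible if it equals $(b+c,a+c,a+b)$ for some integers $a,b,c\ge0$ with $a+b+c\le r-2$. It then has a non-zero weight
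$$\langle i,j,k\rangle=(-1)^{a+b+c}\,\frac{[a+b+c+1]!\,[a]!\,[b]!\,[c]!}{[i]!\,[j]!\,[k]!}.$$
With $\eta_k=(-1)^k\epsilon_{k+1}$, the product of $V_q=\Q e_0\oplus\cdots\oplus\Q e_{r-2}$ is
\begin{equation}\label{product}
e_ie_j=\sum_{k\,:\,(i,j,k)\text{ admissible}}\eta_k\,\sg\langle i,j,k\rangle\,e_k.
\end{equation}
It is commutative and associative, with unit $e_0$ \cite[Section 5.1]{DM}. (Semi-simplicity is also stated there; we do not use this.) The product respects the parity of the indices, and the even part $V_q^+$ has dimension $d=(r-1)/2$.

\subsection{Multiplication by $e_1$}

Put $x=e_1$ and $e_{-1}=e_{r-1}=0$. Up to order, the admissible triples containing $1$ are the $(1,n,n+1)$ with $0\le n\le r-3$. The weight $\langle 1,n,n+1\rangle=(-1)^{n+1}[n+2]$ has sign $\eta_{n+1}$, so \eqref{product} gives
\begin{equation}\label{fusion}
xe_n=e_{n+1}-\epsilon_n\epsilon_{n+1}e_{n-1}\qquad(0\le n\le r-2).
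\end{equation}
In terms of $f_n=\epsilon_1\cdots\epsilon_ne_n$, where $f_0=1$ and $f_{-1}=f_{r-1}=0$, this reads
\begin{equation}\label{step}
f_n=f_{n-2}+\epsilon_nxf_{n-1}\qquad(1\le n\le r-1).
\end{equation}

\subsection{Squares}

\begin{lemma}\label{reduced}
The algebra $V_q^+$ has no non-zero nilpotent element.
\end{lemma}

\begin{proof}
It is enough to show that $y\ne0$ implies $y^2\ne0$. Put $m(i)=\min(i,r-2-i)$. The triple $(i,i,k)$ is admissible exactly when $k$ is even and $0\le k\le 2m(i)$, so
$$e_i^2=\pm e_0\pm e_2\pm\cdots\pm e_{2m(i)}.$$
As $i$ and $r-2-i$ have opposite parities, $m$ is injective on even indices.

Let $y=\sum c_ie_i$ be a non-zero element of $V_q^+$, scaled so that the $c_i$ are integers, not all even. The structure constants being integers, we have, coordinate by coordinate,
$$y^2\equiv\sum_{i\,:\,c_i\text{ odd}}e_i^2\pmod 2.$$
Exactly one index $i$ in this sum maximizes $m(i)$. The coordinate of $y^2$ along $e_{2m(i)}$ is therefore odd.
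\end{proof}

\section{Two-bridge knots}\label{knots}

Schubert's diagram of $K(r,s)$ gives the classical presentation
\begin{equation}\label{group}
G=\langle u,v\mid wu=vw\rangle,\qquad w=u^{\epsilon_1}v^{\epsilon_2}\cdots u^{\epsilon_{r-2}}v^{\epsilon_{r-1}},
\end{equation}
see \cite[Proposition 1]{Riley} or \cite[Section 2.1]{MY}. For $\xi$ in any commutative ring, define a representation $\sigma_\xi$ of the free group on $u,v$ by
\begin{equation}\label{sigma}
\sigma_\xi(u)=\begin{pmatrix}1&\xi\\0&1\end{pmatrix},\qquad
\sigma_\xi(v)=\begin{pmatrix}1&0\\\xi&1\end{pmatrix}.
\end{equation}
Conjugation by $\operatorname{diag}(1,-1)$ changes $\xi$ into $-\xi$ and preserves diagonal entries. Hence, for any word $g$, \emph{the diagonal entries of $\sigma_\xi(g)$ are integer polynomials in $\xi^2$}. In particular the upper left entry of $\sigma_\xi(w)$ is $R(\xi^2)$ for some $R\in\Z[T]$, the Riley polynomial. We have $R(0)=1$, and $\deg R\le d$ because $w$ has $2d$ letters.

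\subsection{Parabolic representations}

The next lemma is due to Riley. We include its proof.

\begin{lemma}\label{points}
The function $t=\tr\rho(uv)-2$ generates $\Q[P(r,s)]$, and its set of values is the set of complex roots of $R$.
\end{lemma}

\begin{proof}
Let $\rho$ be parabolic. The unipotent matrices $\rho(u)$ and $\rho(v)$ do not commute, so each has a single eigenline and these two lines are distinct. In a basis taken along these lines, $\rho(u)$ is upper and $\rho(v)$ is lower triangular. Rescaling one basis vector makes their non-zero off-diagonal entries equal. Thus $\rho$ is conjugate to $\sigma_\xi$ for some $\xi\in\C^*$. Then $t=\xi^2$, so each trace function is an integer polynomial in $t$.

Conversely, let $\xi\in\C^*$, so that $\sigma_\xi$ is non-abelian, and put $W=\sigma_\xi(w)$. Transposition reverses products and exchanges the two matrices \eqref{sigma}. Since $\epsilon_{r-n}=\epsilon_n$, the matrix $W$ is symmetric. Therefore
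\begin{equation}\label{relation}
\sigma_\xi(wu)-\sigma_\xi(vw)
=\xi\begin{pmatrix}0&W_{11}\\-W_{11}&W_{21}-W_{12}\end{pmatrix}
=\xi R(\xi^2)\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{equation}
So $\sigma_\xi$ factors through $G$ if and only if $R(\xi^2)=0$. As $R(0)\ne0$, every root of $R$ is obtained.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We compute the first row of $\sigma_x(w)\in\SL_2(V_q)$ one letter at a time, starting from $(1,0)=(f_0,f_{-1})$. Right multiplication by the $n$-th letter adds $\epsilon_nx$ times one entry to the other: it changes the second entry if $n$ is odd and the first if $n$ is even. By \eqref{step}, it replaces $f_{n-2}$ with $f_n$. The row therefore runs through
\begin{equation}\label{walk}
(f_0,f_{-1})\xrightarrow{u^{\epsilon_1}}(f_0,f_1)\xrightarrow{v^{\epsilon_2}}(f_2,f_1)\xrightarrow{u^{\epsilon_3}}\cdots\xrightarrow{v^{\epsilon_{r-1}}}(f_{r-1},f_{r-2}).
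\end{equation}
Each $f_n$ with $n$ even appears as a diagonal entry, hence is a polynomial in $x^2$. The last step gives $R(x^2)=f_{r-1}=0$. So $T\mapsto x^2$ defines a surjection
$$\Q[T]/(R)\longrightarrow V_q^+.$$
Its source has dimension at most $d=\dim V_q^+$, so it is an isomorphism.

By Lemma \ref{reduced}, $R$ then has no repeated factor, so a polynomial vanishing at all roots of $R$ is a multiple of $R$. By Lemma \ref{points}, $T\mapsto t$ is thus an isomorphism from $\Q[T]/(R)$ to $\Q[P(r,s)]$. The theorem follows.\qed

\begin{remark}
The proof shows that the knot group acts on $V_q$. Split $y\in V_q$ into even and odd parts and regard it as the row $(y^+,y^-)$. Right multiplication by $\sigma_x$ becomes
$$y\cdot u=y+e_1y^+,\qquad y\cdot v=y+e_1y^-.$$
The identity \eqref{relation} holds over any commutative ring and $R(x^2)=0$, so this is a $V_q^+$-linear action of $G$. As $R(0)=1$, the element $x$ is invertible and $(1,x)$ is a basis of $V_q$ over $V_q^+$. In this basis $u$ and $v$ act by
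$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\x^2&1\end{smallmatrix}\right)$, which is Riley's normal form. The isomorphism of Theorem \ref{main} sends the function $\tr\rho(g)$ to the trace of $g$ on this module of rank two.
\end{remark}

\section{The Frobenius form}\label{form}

This section is not needed for Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{frob}]
By \eqref{fusion}, $P_n(x)=e_n$ for $0\le n\le r-1$. Since $P_n$ is monic of degree $n$, we get $\Q[X]/(P_{r-1})\simeq V_q$. The polynomials $\epsilon_1\cdots\epsilon_nP_n$ satisfy \eqref{step} with $X$ in place of $x$, so \eqref{walk} gives $R(X^2)=\epsilon_1\cdots\epsilon_{r-1}P_{r-1}$. The sign is $1$ because $\epsilon_n$ pairs off with $\epsilon_{r-n}$.

For $g\in\Q[X]$, the sum of the residues of $g/P_{r-1}$ depends only on $g$ modulo $P_{r-1}$. When $\deg g\le r-2$, it is the coefficient of $X^{r-2}$ in $g$. This sum is thus the coordinate of $g(x)$ along $e_{r-2}$. For $g=P_nP_{r-2}$ it equals $1$ if $n=0$, and $0$ if $0<n\le r-2$, since $(n,r-2,r-2)$ is then not admissible. This is $\epsilon(e_n)$, and we conclude by linearity.
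\end{proof}

\begin{remark}
The recursion for $P_n$ is Euclid's algorithm for the pair $(P_{r-1},P_{r-2})$. These polynomials are therefore coprime and, as $\epsilon_{r-n}=\epsilon_n$, their quotient is the continued fraction with partial denominators $X$ and partial numerators $\epsilon_1\epsilon_2,\ldots,\epsilon_{r-2}\epsilon_{r-1}$. This is how they are introduced in \cite[Theorem 2]{Marche}.
\end{remark}

\end{document}
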